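\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\F{{\mathbb F}}
\def\PG{\mbox{\rm PG}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} {\em #2}\\ }
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Hyperovals of $Q^+(5,q)$ from planar hyperovals, and nonexistence in other polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every hyperoval of $\PG(2,q)$ is a plane section of a hyperoval of the Klein quadric $Q^+(5,q)$. For $q \geq 32$ even, this gives at least $q^2(q-1)^2/(10\log_2 q)$ nonisomorphic hyperovals. For $q \geq 16$, our construction accounts for all hyperovals whose plane sections are regular. We also prove that $W(5,q)$, $Q(6,q)$ and $Q^-(7,q)$ have no hyperovals for $q>2$, and that $H(6,q^2)$ never has one.
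\end{abstract}

\medskip \noindent \textbf{Keywords}: Klein quadric, hyperoval, polar space, elliptic quadric\\
\textbf{MSC2020}: 51A50, 51E21, 14G15

\section{Introduction}

A nonempty set of points of a point-line geometry is a {\em hyperoval} if every line contains none or exactly two of its points. Hyperovals of polar spaces arose in the work of Buekenhout and Hubaut \cite{BH} on locally polar spaces. In rank at least 3 they are easily found when lines have three points, but they are scarce otherwise. With the aid of a computer, Pasechnik \cite{Pas} settled the case of five points per line: only $Q^+(5,4)$ and $H(5,4)$ have hyperovals, and each has two up to isomorphism. He described those of $Q^+(5,4)$ geometrically in \cite{Pas2}.

De Bruyn \cite{DB} obtained the first infinite family. To each ovoid $O$ of $W(q)$, $q$ even, other than a fixed elliptic quadric, he attached a hyperoval $H_O$ of $Q^+(5,q)$, and he determined when two of these are isomorphic. Classical ovoids yield at most $q/2$ isomorphism classes, and the only other known ovoids are those of Tits.

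We go beyond this in three ways. First, Theorem \ref{cone} constructs hyperovals of $Q^+(5,q)$ from {\em arbitrary} hyperovals of $\PG(2,q)$. The idea of projecting the quadric comes from \cite{DB}, where the centre is a line; our centre is a plane. Theorem \ref{iso} solves the isomorphism problem for the resulting hyperovals of size $q^2(q+2)$. There are at least $q^2(q-1)^2/(10\log_2 q)$ classes for $q \geq 32$, and exactly one class is of the form $H_O$. Secondly, Theorem \ref{regular} gives a converse: for $q \geq 16$, every hyperoval whose plane sections are regular arises from our construction.

Thirdly, we ask which other polar spaces have hyperovals. By Theorem \ref{main}, a finite polar space of rank at least 3 with more than three points per line can only have one if it is $Q^+(5,q)$ or $H(5,q^2)$. In particular, the question is answered for all quadrics and all symplectic spaces. To our knowledge, nonexistence in rank 3 and even order was previously known only for five points per line.

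Two problems remain open. We do not decide whether $H(5,q^2)$ has hyperovals for even $q \geq 4$, and we do not classify all hyperovals of $Q^+(5,q)$.

We refer to \cite{HT} for background. Polar spaces are nondegenerate. A planar hyperoval is {\em regular} if it consists of an irreducible conic and its kernel (nucleus). For $q \geq 8$ this kernel is unique, since five points determine a conic. A plane of a polar space meets a hyperoval $H$ in a planar hyperoval or not at all. In the latter case we call the plane {\em empty}.

\section{Constructions of hyperovals of $Q^+(5,q)$, $q$ even, from hyperovals of $\PG(2,q)$}

\subsection{Construction and basic properties}

Let $q$ be even, and let $Q^+(5,q)$ be defined by a quadratic form $Q$ on $V$, with polarity $\perp$. A solid is {\em elliptic} if it meets $Q^+(5,q)$ in a $Q^-(3,q)$. Any other solid meets it in a hyperbolic quadric, a quadratic cone or two planes, and so in a union of lines.

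Let $\pi$ be a plane of $\PG(5,q)$. The solids through $\pi$ are the points of the quotient plane $\PG(5,q)/\pi$. Let $\cD$ be a hyperoval of this plane consisting of elliptic solids. The {\em cone} $H(\pi,\cD)$ is the set of points of $Q^+(5,q) \setminus \pi$ that lie in a member of $\cD$.

\begin{theorem} \label{cone}
$H(\pi,\cD)$ is a hyperoval of $Q^+(5,q)$ of size $q^2(q+2)$ or $(q^2-q)(q+2)$. The planes of $Q^+(5,q)$ meeting $\pi$ are empty. All others meet $H(\pi,\cD)$ in a hyperoval projectively equivalent to $\cD$.
\end{theorem}
\begin{proof}
As $\pi$ lies in an elliptic solid, it contains $1$ or $q+1$ points of the quadric. This gives the size. Let $\gamma$ be a plane of $Q^+(5,q)$. If $\gamma \cap \pi = \emptyset$, then $z \mapsto \langle \pi,z \rangle$ is a projectivity from $\gamma$ to the quotient plane, and $\gamma \cap H(\pi,\cD)$ is the preimage of $\cD$. If $\gamma$ contained both a point $r \in \pi$ and a point $z \in H(\pi,\cD)$, the elliptic solid $\langle \pi,z \rangle$ would contain the line $rz$ of the quadric, which is impossible. Since every line of the quadric lies in one of its planes, the theorem follows.
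\end{proof}

\noindent \textbf{Some special cases:}

(1) We recall the construction of \cite{DB}. Let $\Pi$ be an elliptic solid and write $v=v_\Pi+v_L$ with respect to $\Pi$ and $L=\Pi^\perp$. Let $O \neq Q^-(3,q)$ be an ovoid of the quadrangle $W(q)$ associated with $Q^-(3,q)=\Pi \cap Q^+(5,q)$. Then $H_O$ consists of $Q^-(3,q) \setminus O$ and the points $\langle v \rangle \in Q^+(5,q) \setminus \Pi$ with $\langle v_\Pi \rangle \in O$. Its empty planes are those meeting $O \cap Q^-(3,q)$.

A classical $O$ has equation $Q=\lambda^2$, with $\lambda$ linear on $\Pi$. Then $H_O$ consists of the points of the quadric outside the plane $\pi=\ker\lambda$ for which $Q(v_L)=\lambda(v_\Pi)^2$ or $v_L=0$. These conditions define a conic and its kernel in $\PG(5,q)/\pi$. For $q \geq 4$ the corresponding solids are elliptic, since no line contains $q$ points of $H_O$. So $H_O$ is a cone over a regular hyperoval.

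(2) Let $N(z)=z^{q+1}$ for $z \in \F_{q^2}$, and take
\[ Q(w,y,z,t)=wt+N(y)+N(z), \qquad w,t \in \F_q,\quad y,z \in \F_{q^2}. \]
The plane $\pi: w=z=0$ meets the quadric only in $p=(0,0,0,1)$. The elliptic solids through $\pi$ are the solids $z=z_0w$. So {\em every} hyperoval $D$ of the affine plane $\F_{q^2}$ yields a hyperoval
\[ H_D=\{ (1,y,z,N(y)+N(z)) \mid y \in \F_{q^2},\ z \in D \} \]
of size $q^2(q+2)$. By Witt's theorem, every cone of that size is isomorphic to some $H_D$. Since a hyperoval of $\PG(2,q)$ has $q(q-1)/2$ external lines, we obtain the following.

\begin{corollary}
Every hyperoval of $\PG(2,q)$ is a plane section of a hyperoval of $Q^+(5,q)$.
\end{corollary}

\subsection{The isomorphism problem}

\begin{theorem} \label{iso}
Let $q \geq 4$. Then $H_D$ and $H_{D'}$ are isomorphic if and only if $D'=aD^\sigma+b$ for some $a \in \F_{q^2}^\ast$, $b \in \F_{q^2}$ and $\sigma \in \mathrm{Aut}(\F_{q^2})$. Moreover, $H_D$ is isomorphic to some $H_O$ if and only if $D$ is a circle $N(z-b)=r$ together with its centre $b$.
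\end{theorem}
\begin{proof}
Identify the points of the quadric outside $p^\perp$ with the pairs $(y,z)$. The stabilizer of $p$ induces on them the semilinear affine maps whose linear part preserves $N(y)+N(z)$ up to a scalar and a field automorphism. The map $(y,z) \mapsto (ay^\sigma,az^\sigma+b)$ is one of these, so the first condition is sufficient.

Conversely, an isomorphism fixes $p$, the only common point of the empty planes. An affine line on which $z$ is not constant has at most two points in $H_D$. So the affine lines contained in $H_D$ have their directions in the subspace $z=0$, and these directions fill it. The linear part of the isomorphism therefore preserves this subspace and its orthogonal complement $y=0$. Hence $D$ is mapped to $D'$ by an affine map whose linear part is a semisimilarity of $N$, and these have the form $z \mapsto az^\sigma$.

Suppose $H_O \cong H_D$. Comparing sizes, $O \cap Q^-(3,q)$ is a point. We may assume that it is $p$ and that $\Pi$ is the solid $z=0$. Then $H_O$ contains the affine plane $z=0$, so by the above $H_O=H_{D'}$ with $0 \in D'$. As $H_O$ is invariant under $z \mapsto uz$ whenever $N(u)=1$, the set $D' \setminus \{0\}$ is a circle with centre $0$. Conversely, the circle $N(z)=r$ with its centre gives $H_O$ for the ovoid $O: wt+N(y)=rw^2$.
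\end{proof}

\begin{corollary}
For even $q \geq 32$, the quadric $Q^+(5,q)$ has at least $q^2(q-1)^2/(10\log_2 q)$ nonisomorphic hyperovals.
\end{corollary}
\begin{proof}
Put $q=2^n$ and take a hyperoval whose stabilizer in $P\Gamma L(3,q)$ has order $g$. The number of its images missing a fixed line is
\[ \frac{nq^3(q^2-1)(q^3-1)}{g} \cdot \frac{q(q-1)}{2(q^2+q+1)}. \]
The group in Theorem \ref{iso} has order $2nq^2(q^2-1)$, so these images give at least $q^2(q-1)^2/(4g)$ classes. For $n \geq 5$, there is a Subiaco hyperoval with $g=2n$ if $n \not\equiv 2 \pmod 4$ \cite{OT}, and one with $g=5n/2$ otherwise \cite{PPP}.
\end{proof}

\section{Some helpful properties}

Let $H$ be a hyperoval of a quadric or Hermitian variety $\cP$ of rank 3 over $\F_s$, where $s \geq 4$ is even. Put $d=s/2$. Fix a point $x=\langle e \rangle$ of $\cP$ and a complement $W$ of $\langle e \rangle$ in $e^\perp$. The {\em residue} of $x$ is the generalized quadrangle induced by $\cP$ on $\PG(W)$. Its points and lines correspond to the lines and planes of $\cP$ through $x$. For a vector $w$ representing a point of the residue, define
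\[ F(w)=\sum_{\langle w+te \rangle \in H} t, \qquad f(w)=\sqrt{F(w)}. \]
Note that $F(cw)=cF(w)$. The next lemma is a variant of the known fact that o-polynomials have only terms of even degree (cf.\ \cite{Gl}).

\begin{lemma} \label{form}
On each line of the residue, $f$ is given by a unique binary form of degree $d$. If $x \notin H$, this form is zero when the corresponding plane is empty, and otherwise has $d$ distinct zeros, all rational over $\F_s$.
\end{lemma}
\begin{proof}
Consider the points $\langle te+\xi u+\eta v \rangle$ of $H$ in a plane $\langle e,u,v \rangle$ of $\cP$. An even number of them lie off any given line. So $\sum (\sigma t+\alpha\xi+\eta)^{s-1}=0$ for all $\sigma,\alpha \in \F_s$. Taking the coefficient of $\sigma$ gives
\[ \sum_{\eta \in \F_s} F(u+\eta v)(\alpha+\eta)^{s-2}=F(v). \]
Write $F(u+\eta v)=\sum_{m<s} a_m\eta^m$, so that $\sum_\eta F(u+\eta v)\eta^j=a_{s-1-j}$ for $0 \leq j \leq s-2$. The number $\binom{s-2}{j}$ is odd precisely for even $j$. Comparing coefficients of $\alpha$, we find $a_m=0$ for odd $m \geq 3$, and $a_1=F(v)$. Hence
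\[ F(\xi u+\eta v)=\sum_{m \text{ even}} a_m\xi^{s-m}\eta^m+F(v)\eta^s, \]
which is the square of a form of degree $d$. This form is unique as $d \leq s$. If $x \notin H$, then $F(w)=0$ exactly when the line $\langle e,w \rangle$ misses $H$. A nonempty plane through $x$ contains $d$ such lines through $x$.
\end{proof}

If $x \notin H$, we call a line of the residue {\em null} if $f$ vanishes on it. We write $j(y)$ for the number of null lines through a point $y$.

\begin{lemma} \label{count}
Let $x \notin H$, let the residue have order $(s,s')$, and let $i(s'+1)$ be the number of null lines. Then $\sum_{y \in L} j(y)$ equals $i+s+s'$ if the line $L$ is null, and equals $i$ otherwise.
\end{lemma}
\begin{proof}
Let $n$ be the number of points where $f \neq 0$. Counting flags gives $n=(d+1)(ss'+1-i)$. Each point off $L$ is collinear with exactly one point of $L$. For null $L$, this gives $n=(d+1)\sum_{y \in L}(s'+1-j(y))$. For other $L$, it gives $n=(d+1)(1+ds')+(d+1)(ds'-\sum_{y \in L} j(y))$. Now compare.
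\end{proof}

We represent the points of a grid $Q^+(3,s)$ by vectors $u \otimes v$ with $u,v \in \F_s^2$. By interpolation, a function that is a form of degree $r \leq s$ on each line of the grid is a form of bidegree $(r,r)$ in $(u,v)$. It is thus the restriction of a form of degree $r$ on the ambient solid.

\section{Hyperovals of $Q^+(5,q)$ whose plane sections are regular}

We use the bound of \cite[Lemma 3.1]{DB10}: a hyperoval of $Q^+(5,q)$ has at least $(q+2)(q^2+q+2)/2$ points. It therefore meets more than half of all planes. The components of its collinearity graph are hyperovals meeting disjoint sets of planes, so this graph is connected. We call the planes of the two families {\em Latin} and {\em Greek}.

\begin{theorem} \label{regular}
Let $q \geq 16$ be even, and let $H$ be a hyperoval of $Q^+(5,q)$ meeting each nonempty plane in a regular hyperoval. Then $H=H(\pi,\cD)$ for some plane $\pi$ and some regular hyperoval $\cD$.
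\end{theorem}
\begin{proof}
By the kernel of a nonempty plane we mean the kernel of its section. For $x \in H$, the function $f$ of Section 3 is a form of bidegree $(d,d)$, where $d=q/2 \geq 8$. Let the Latin planes through $x$ be indexed by $u$. Write $f=\sum_j c_j(u)v_1^{d-j}v_2^j$ and put $m=d/2$.

\step{1}{Either $x$ is the kernel of all Latin planes through it, or it is the kernel of none. In the latter case}
\begin{equation} \label{cj}
c_j=\kappa\,\alpha^{d-1-j}\beta^{j-1} \qquad (1 \leq j \leq d-1),
\end{equation}
{\em where $\alpha,\beta$ are coprime forms in $u$ of degree $r \leq 1$, and $\kappa$ is a form without rational zeros. The kernel of the plane $u$ then lies on its line $\alpha(u)v_1+\beta(u)v_2=0$ through $x$.}

Fix $u$. If $x$ is the kernel, the conic has equation $t^2=\varphi(v)$, where $\varphi$ is quadratic with nonzero mixed term. Then $f=\varphi^{1/4}$, so $c_m(u)$ is the only nonzero value among $c_1(u),\ldots,c_{d-1}(u)$. Otherwise the conic has equation $(t+\lambda')\lambda=\mu^2$, with $\lambda,\lambda',\mu$ linear in $v$ and $\lambda,\mu$ independent. Its kernel is given by $\lambda=t+\lambda'=0$. Then $f=\lambda'^{\,d}+\mu\lambda^{d-1}$. For $\lambda=\alpha v_1+\beta v_2$ and $\mu=\mu_1v_1+\mu_2v_2$, this gives (\ref{cj}) at $u$, with $\kappa=\mu_1\beta+\mu_2\alpha \neq 0$.

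In both cases $c_ic_j=c_kc_l$ at $u$ whenever the indices lie in $[1,d-1]$, $i+j=k+l$, and neither pair is $(m,m)$. These relations have degree $q$ in $u$ and hold at $q+1$ points, so they hold identically. If $c_j \equiv 0$ for all $j \in [1,d-1] \setminus \{m\}$, then $x$ is always the kernel. Otherwise, take such a $j$ with $c_j \not\equiv 0$, and choose $\epsilon=\pm1$ with $j+\epsilon \in [1,d-1] \setminus \{m\}$. Then
\[ c_m^2c_j=c_mc_{m-\epsilon}c_{j+\epsilon}=c_{m-\epsilon}c_{m+\epsilon}c_j. \]
So $c_m^2=c_{m-1}c_{m+1}$, and $x$ is never the kernel. All the relations now hold identically, which gives (\ref{cj}) with coprime forms $\alpha,\beta$. Finally, $r(d-2) \leq d$ forces $r \leq 1$.

\step{2}{A point of $H$ is the kernel of all planes through it or of none.}
Suppose $x$ is the kernel of its Greek planes but not of its Latin planes. Then $u_1$ occurs in $f$ only with exponents $0,m,d$, so each $c_j$ is an $m$-th power. If $r=1$, the function $c_2/c_1=\beta/\alpha$ of degree one would be an $m$-th power. So $r=0$, and the kernels of the Latin planes through $x$ all lie in one Greek plane $\gamma$ through $x$.

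Let $\delta$ be a Latin plane through $x$, with kernel $y \in \gamma$. As $x$ is the kernel of $\gamma$, the point $y$ is the kernel of its Latin planes but not of its Greek planes. By symmetry, the kernels of the Greek planes through $y$ lie in one Latin plane through $y$. This plane contains $x$, so it is $\delta$. Thus all $q+1$ points of $(H \cap \delta) \setminus \{y\}$ are kernels of their Greek planes. The Greek plane through two of them then has two kernels, a contradiction.

\medskip We may now divide $H$ into {\em kernel points} and {\em ordinary points}. No two kernel points are collinear.

\step{3}{If $x$ is ordinary, the kernel points in $x^\perp$ form an irreducible conic in a plane $K_x$. The ordinary points in $x^\perp$ are cut out on $Q^+(5,q) \cap x^\perp$ by a quadratic form $\Phi_x$ on $x^\perp$ whose polar form has radical $K_x$.}
As kernel points are not collinear, $r=1$. So $A=\alpha(u)v_1+\beta(u)v_2$ is a nondegenerate bilinear form, and $\kappa$ is quadratic. Choose a bilinear form $\mu=\mu_1(u)v_1+\mu_2(u)v_2$ with $\kappa=\mu_1\beta+\mu_2\alpha$. Then $v_1$ occurs in $g=f+\mu A^{d-1}$ only with exponents $0,d$.

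The Greek planes similarly give a bilinear form $\mu'$ such that $u_1$ occurs in $f+\mu'A^{d-1}$ only with exponents $0,d$. We may use the same $A$ here, since its zeros are the lines joining $x$ to kernel points. So $(\mu+\mu')A^{d-1}$ has no monomial involving all four variables. Take coordinates with $A=u_1v_2+u_2v_1$ and expand, noting that all $\binom{d-1}{k}$ are odd. This shows that $\mu+\mu'$ is a multiple of $A$.

Hence $u_1$ also occurs in $g$ only with exponents $0,d$, so $g^2$ is a linear function on $W$. After changing $W$, we have $F=\mu^2A^{q-2}$. The forms $\mu$ and $A$ have no common rational zero on the grid, as $\kappa$ has no rational zero. We can therefore take $K_x: t=A=0$ and $\Phi_x=tA+\mu^2$.

\medskip Call two planes {\em adjacent} if they share two ordinary points. The Latin plane $u$ and the Greek plane $v$ through an ordinary point are adjacent when $A(u,v) \neq 0$. The ordinary points induce a connected graph, since $H$ is connected and the neighbours of a kernel point form a grid of ordinary points. So any two nonempty planes are joined by a chain of adjacent planes.

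\step{4}{All kernel points lie in an elliptic solid $\Pi$.}
Let $x,y,z$ be distinct ordinary points of a plane $\gamma$ with kernel $n$. Let $n_{xy} \notin \gamma$ be the kernel of the second plane through $xy$, and define $n_{xz},n_{yz}$ likewise. No point outside $\gamma$ is collinear with all of $x,y,z$, so $n_{xz} \notin K_y$. Thus $K_x$ and $K_y$ are distinct planes through $n$ and $n_{xy}$. They span a solid, and this solid contains $K_z=\langle n,n_{xz},n_{yz} \rangle$. The solid therefore depends only on $\gamma$, and it is the same for adjacent planes. So it is a fixed solid $\Pi$. As $\Pi$ contains more than $q+1$ mutually noncollinear points of the quadric, it is elliptic.

\step{5}{$H$ is a cone.}
Put $L=\Pi^\perp$ and $\Phi_0(v)=Q(v_L)$. For ordinary $x$, we have $x^\perp \cap \Pi=K_x$. So the polar forms of $\Phi_x$ and $\Phi_0$ on $x^\perp$ have the same radical, of codimension 2. After rescaling, $\Phi_x=\Phi_0+\ell_x^2$ with $\ell_x$ linear on $x^\perp$.

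Let $x,y,z,\gamma$ be as in Step 4. On each plane through $xy$, the forms $\Phi_x$ and $\Phi_y$ define the same irreducible conic and have the same polar form, so they are equal. These two planes span $x^\perp \cap y^\perp$. Hence $\ell_x$ and $\ell_y$ have a unique common extension $\ell$ to $V$. It agrees with $\ell_z$ on $z^\perp \cap x^\perp$ and on $z^\perp \cap y^\perp$, and so on $z^\perp$. As in Step 4, $\ell$ is independent of all choices.

The form $\ell$ is nonzero at kernel points. So $\pi=\Pi \cap \ker\ell$ is a plane, and it is disjoint from every nonempty plane. Each plane section of $H$ projects from $\pi$ onto the hyperoval $\cD$ formed by the conic $\Phi_0+\ell^2=0$ and its kernel $\Pi$. Each member of $\cD$ has the form $\langle \pi,z \rangle$ with $z \in H$. If it were not elliptic, it would contain a line of the quadric through $z$, and a nonempty plane would meet $\pi$. So $H(\pi,\cD)$ is a hyperoval containing $H$. By connectedness, it equals $H$.
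\end{proof}

\noindent \textbf{Remark.} The theorem fails for $q=8$. All hyperovals of $\PG(2,8)$ are regular, while a Tits ovoid $O$ of $W(8)$ meets $Q^-(3,8)$ in 5 or 13 points \cite{BS}. So $H_O$ does not have the size of a cone.

\section{Hyperovals of other polar spaces}

Let $k$ be an algebraic closure of $\F_2$. We write $X^n$ for the vector obtained by raising each coordinate of $X$ to the $n$-th power. The word {\em rational} refers to the field $\F_s$ of the polar space.

\subsection{The case of $Q(6,q)$}

Let $q \geq 4$ be even. The residues of $Q(6,q)$ are quadrics $Q(4,q)$. We denote the corresponding quadric over $k$ by $\cQ$, and its polar form by $B$.

\begin{lemma} \label{lift}
Let $r \leq q/2$. A function $g$ on the singular vectors of $Q(4,q)$ that is a form of degree $r$ on each line is the restriction of a form of degree $r$.
\end{lemma}
\begin{proof}
We use induction on $r$. The case $r=0$ follows from connectedness. Let $\cG_0$ be a grid, cut out by a linear form $\lambda$. After subtracting a form, we may assume that $g$ vanishes on $\cG_0$. Any other grid $\cG$ meets $\cG_0$ in a conic or in two lines. As $2r<q+1$, we have $g=\lambda g_\cG$ on $\cG$, with $g_\cG$ of bidegree $(r-1,r-1)$.

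In particular, $g=\lambda g_L$ on each line $L \not\subseteq \cG_0$, with $g_L$ of degree $r-1$. Two concurrent lines lie in $q$ grids, so the forms $g_L$ agree at common points. They define a function $g'$ on all singular vectors, with $g=\lambda g'$.

Now let $L \subseteq \cG_0$ and $y \in L$. Choose a grid $\cG \neq \cG_0$ containing both lines of $\cG_0$ through $y$. Then $g'=g_\cG$ on $L \setminus \{y\}$. Two choices of $y$ give forms on $L$ that agree in $q-1 \geq r$ points, and so are equal. Thus $g'$ is a form of degree $r-1$ on $L$ as well, and induction applies.
\end{proof}

\begin{lemma} \label{good}
If $H$ is a hyperoval of $Q(6,q)$, then some point outside $H$ lies in no empty plane.
\end{lemma}
\begin{proof}
Let $\gamma$ be a nonempty plane and $x \in \gamma \setminus H$. By Lemmas \ref{form} and \ref{lift}, $f$ is the restriction of a form of degree $d=q/2$. This form cuts out a surface $S$ of degree $q$ on $\cQ$.

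If $j(y) \geq 3$, then $S$ is singular at $y$, since three lines through $y$ span the tangent space of $\cQ$. If $S$ is singular at a rational point $y$, then all $q+1$ rational lines through $y$ are null, by Lemma \ref{form}. By B\'ezout's theorem, $S$ then contains the cone $y^\perp \cap \cQ$. There is at most one such $y$. Indeed, $S$ would otherwise be singular along the intersection of two cones. This intersection has $q+1$ rational points, and $S$ cannot contain $q+1$ cones.

We claim that a non-null line has at most one point with $j>0$. This is clear if all null lines pass through a singular rational point. So let $L$ be a null line on which $j \leq 2$. By Lemma \ref{count}, $i+2q \leq 2q+2$, and the claim follows if $i \leq 1$.

Let $i=2$. Then $j=2$ on $L$, so $L$ meets $q+1$ mutually disjoint null lines. One of them has no singular rational point, so it also meets $q+1$ mutually disjoint null lines. These two families exhaust the $2q+2$ null lines, so $j \leq 2$ everywhere. By Lemma \ref{count}, $j=2$ at all points of all null lines. As $j$ sums to 2 on a non-null line, the claim follows.

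By the claim, two lines of $\gamma$ that lie in empty planes cannot meet outside $H$. Since such lines miss $H$, there is at most one. Choose $x \in \gamma \setminus H$ not on it. Lemma \ref{count}, applied to the line corresponding to $\gamma$, gives $i=0$.
\end{proof}

Step 2 of the next proof is a Frobenius counting argument in the style of St\"ohr and Voloch \cite{SV}.

\begin{proposition} \label{split}
Let $2 \leq d \leq q-1$. No form $C$ of degree $d$ over $\F_q$ has exactly $d$ rational zeros on every line of $Q(4,q)$.
\end{proposition}
\begin{proof}
Suppose that $C$ does. Let $S$ be the surface $C=0$ on $\cQ$, and let $Z$ be its set of rational points, so $|Z|=d(q^2+1)$. The surface meets every rational line of $\cQ$ transversally, and only in points of $Z$. Each component of $S$ meets each such line. So $S$ is reduced, and it is smooth at each $y \in Z$. The tangent plane at $y$ contains no rational line of $\cQ$. It therefore meets $\cQ$ in two conjugate lines through $y$, defined over $\F_{q^2}$. We call these $2d(q^2+1)$ lines {\em special}.

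Let $T$ be the subscheme of $S$ given by $B(X,X^q)=0$.

\step{1}{$T$ is a curve with an ordinary node at each $y \in Z$, whose tangents are the special lines. If an irreducible component $\Gamma$ of $T$ has degree $\delta$ and has $b$ branches at points of $Z$, then $b>(q-1)\delta$.}
Choose rational coordinates in which $y=(1,0,0)$ and the nearby points of $\cQ$ are $X=(1,a,Q_0(a))$ with $a \in k^3$. Here $Q_0$ defines an irreducible conic and has polar form $B_0$. Then
\[ B(X,X^{q^n})=Q_0(a)+B_0(a,a^{q^n})+Q_0(a)^{q^n}. \]
For $n=1$ the term of lowest order is $Q_0(a)$, which gives the node. As every component of $S$ meets $Z$, it follows that $T$ is a curve.

On a branch $a=\tau w+\cdots$, the points $\langle w \rangle$ and $\langle w^q \rangle$ are distinct points of the conic, so $B_0(w,w^q) \neq 0$. The equation of $T$ shows that $Q_0(a)$ has order $q+1$ in $\tau$. Hence $B(X,X^{q^2})$ also has order $q+1$.

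This form has no zero $X \in T \setminus Z$. Otherwise $X,X^q,X^{q^2}$ would span a totally singular subspace, necessarily a line. This line would be rational, which forces $X \in Z$. B\'ezout's theorem now gives $(q+1)b=(q^2+1)\delta$.

\step{2}{For $X \in \Gamma \setminus Z$, the line $\ell_X=\langle X,X^q \rangle$ of $\cQ$ lies in $S$.}
Write $C(X+\sigma X^q)=\sum_j C_j(X)\sigma^j$, where $C_j$ has degree $d+j(q-1)$. Suppose some $C_m$ does not vanish on $\Gamma$, and take $m$ minimal. On a branch at $y \in Z$, normalize $X$ as in Step 1 and write
\[ C(X+\sigma(X^q-X))=\sum_j c_j\sigma^j. \]
Then $c_j=0$ for $j<m$, and $c_m=C_m$. Each $c_j$ has order at least $j$ in $\tau$, since $X^q-X$ vanishes at $y$. Moreover, $\sum_j c_j=C(X^q)=C(X)^q=0$. So $C_m$ has order at least $m+1$. Therefore
\[ (m+1)b \leq \delta(d+m(q-1)) \leq (m+1)(q-1)\delta, \]
contrary to Step 1.

\step{3}{$Z$ is covered by hyperplane sections of $\cQ$ contained in $S$.}
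By the duality between $Q(4,q)$ and $W(q)$, the lines of $\cQ$ are the points of $\PG(3,k)$. The lines meeting a given line form a plane, and every plane arises in this way. The lines of $\cQ$ that form a line of $\PG(3,k)$ sweep out a hyperplane section of $\cQ$.

The line $\ell_X$ is not constant on $\Gamma$, since $\Gamma$ is not a rational line. So the closure of the set of all $\ell_X$ is a curve $\Lambda$ in $\PG(3,k)$, consisting of lines contained in $S$. As $X$ tends to $y$ along a branch, $\ell_X$ tends to the tangent of that branch. Hence $\Lambda$ contains all special lines, and it has at least $2d(q^2+1)$ points over $\F_{q^2}$.

A general line of $\cQ$ meets $S$ in at most $d$ points, all smooth. A smooth point lies on at most two lines of $S$, because these lie in the tangent plane. So $\deg\Lambda \leq 2d$.

An irreducible curve of degree $\delta' \geq 2$ has at most $1+(\delta'-1)(q^2+1)$ points over $\F_{q^2}$. To see this, take an $\F_{q^2}$-line through one of these points that is not coplanar with the curve, and count in the $q^2+1$ planes through it. This bound is less than $\delta'(q^2+1)$. So all components of $\Lambda$ are lines, and the claim follows.

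\medskip Each hyperplane section from Step 3 meets every rational line of $\cQ$ in a point of $Z$. Its rational points thus form an ovoid of $Q(4,q)$. An ovoid does not lie in a plane, so the hyperplane is rational. Since $|Z|>q^2+1$, there are at least two such hyperplanes. They meet in a rational plane, which contains a point of $Q(4,q)$. The surface $S$ is singular at this point, a contradiction.
\end{proof}

Applying Lemmas \ref{form} and \ref{lift} at the point given by Lemma \ref{good}, we obtain a form that Proposition \ref{split} excludes. This proves the following.

\begin{corollary} \label{Q6}
For even $q \geq 4$, the quadric $Q(6,q)$ has no hyperovals.
\end{corollary}

\subsection{The case of $H(6,q^2)$}

Let $q \geq 2$ be even, $s=q^2$ and $d=s/2$. Write $\bar a=a^q$ for $a \in \F_s$, and let $h$ be the Hermitian form, linear in its first argument. Let $f$ be a function on the isotropic vectors of $H(3,s)$ or $H(4,s)$ that is a form $f_L$ of degree $d$ on each line $L$. If $L=\langle y,m \rangle$, let $c_y(m)$ be the square of the coefficient of $\varepsilon$ in $f_L(y+\varepsilon m)$. As $d$ is even, it depends on $m$ only modulo $y$.

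\begin{lemma} \label{surface}
For $H(3,s)$, each $c_y$ is the restriction of a quadratic form on $y^\perp$. There is a form $A$ of degree $q-2$, independent of $y$, such that the polar forms $b_y$ satisfy
\[ b_y(m,m')\,h(z,y)=A(y)\det(y,m,m',z) \]
for all $m,m' \in y^\perp$ and all $z$.
\end{lemma}
\begin{proof}
Let $\cH$ be the surface $\sum X_i^{q+1}=0$ over $k$. The $(q+1)(q^3+1)$ lines of $H(3,s)$ form the reduced complete intersection $\Lambda$ of $\cH$ with $\sum X_i^{q^3+1}=0$. So a form of degree at most $q^3$ that vanishes on $\Lambda$ vanishes on $\cH$.

The singular points of $\Lambda$ are the rational points, where $q+1$ coplanar lines meet. Functions on these $q+1$ lines that equal a common constant up to terms of order at least $q$ define a regular function on their union, by interpolation. So the forms $f_L^q$ define a section of ${\mathcal O}_\Lambda(qd)$. As $\Lambda$ is a complete intersection, this section is the restriction of a form.

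Suppose that $G$ is a form of degree $nd$ restricting to $f_L^n$ on each $L$, where $n$ is a power of 2 and $2 \leq n \leq q$. Since $f_L^n$ is a square, $\nabla G \cdot X^s$ vanishes on $\Lambda$. Its degree $nd+s-1$ is at most $q^3$, so it vanishes on $\cH$. Thus both $\nabla G$ and $X^q$ annihilate $X$ and $X^s$, and so on $\cH$
\begin{equation} \label{grad}
(\nabla G \cdot u)(X^q \cdot z)+(\nabla G \cdot z)(X^q \cdot u)=A(X)\det(X,X^s,u,z)
\end{equation}
for all $u,z$. Here $A$ is regular outside the finite set of rational points. It is therefore a form, of degree $nd-s+q-2$.

Let $n \geq 4$. Take rational affine coordinates $(a,b,c)$ centred at a rational point, with tangent plane $c=0$. Then $G-G(0)$ vanishes to order at least $n$ along $q+1$ lines through this point. As $n \leq q$, it does so on $\cH$. By (\ref{grad}), the differential of $G$ is a unit times $A \cdot ((a^s+a)\,{\rm d}b+(b^s+b)\,{\rm d}a)$. So $A$ vanishes to order at least $n-2$ at every rational point. Since $(n-2)(s+1)>\deg A$, the form $A$ vanishes on $\Lambda$, and hence on $\cH$. Thus $G$ has zero differential, and it is a square in the coordinate ring of $\cH$, which is normal. We may therefore halve $n$.

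We end with $n=2$ and $\deg A=q-2$. Now $c_y(m)$ is the coefficient of $\varepsilon^2$ in $G(y+\varepsilon m)$. This is a quadratic form in $m$ whose polar form is the Hessian of $G$ at $y$. Differentiating (\ref{grad}) at $X=y$ in the direction $m$, with $u=m'$, gives the stated formula.
\end{proof}

\begin{lemma} \label{linear}
For $H(4,s)$, each $\sqrt{c_y}$ is the restriction of a linear form on $y^\perp/y$.
\end{lemma}
\begin{proof}
The lines through $y$ form a Hermitian curve $U$ in $y^\perp/y$. Each secant of $U$ comes from a nondegenerate solid through $y$. By Lemma \ref{surface}, $c_y$ is given on each secant by a quadratic form. This form is unique, as a secant contains $q+1 \geq 3$ points of $U$. We denote its polar form by $b_y$.

Let $y'$ represent any point of $U$. Choose a basis $y,y',z,z',n$ in which the only nonzero products, up to order, are $h(z,y)=h(z',y')=h(n,n)=1$. For $\xi,\eta \in \F_s$, put
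\[ g(\xi,\eta)=b_{y+\xi y'}(y',\ \bar\xi z+z'+\bar\eta n). \]
Apply Lemma \ref{surface} to the nondegenerate solid $\langle y,y',z+\bar\lambda n,z'+\bar\mu n \rangle$. It shows that $g(\xi,\lambda\xi+\mu)$ is a polynomial in $\xi$ of degree at most $q-2$, for all $\lambda,\mu \in \F_s$. The slopes $\lambda=0,1$ show that $g$ is a polynomial of total degree at most $2q-4<s$. If its degree exceeded $q-2$, its leading homogeneous part would vanish at all $s$ slopes, which is impossible. Hence $\beta(a)=b_y(y',z'+an)$ is a polynomial in $\bar a$ of degree at most $q-2$.

The points of $U$ other than $y'$ are the $z'+an+cy'$ with $c+\bar c=a\bar a$. Using the secants through $y'$, we can write
\[ c_y(z'+an+cy')=\alpha(a)+\beta(a)c+c_y(y')c^2. \]
Each $c$ with $c+\bar c=1$ defines a secant, on which $a$ runs through the circle $a\bar a=1$. Comparing two such values of $c$, we see that $\beta$ agrees on this circle with a polynomial in $a$ of degree at most 2. But there $\bar a,\ldots,\bar a^{q-2}$ equal $a^q,\ldots,a^3$, and $1,a,\ldots,a^q$ are independent functions. So $\beta$ is constant.

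Since $y'$ was arbitrary, there are scalars $\beta_m$ with $b_y(m,m')=\beta_mh(m',m)$ for distinct points $m,m'$ of $U$. As $b_y$ is symmetric, either all $\beta_m$ vanish or none does. In the latter case $h(m_1,m_2)h(m_2,m_3)h(m_3,m_1)$ would always equal its conjugate. This fails for $y'$, $z'$, $z'+n+cy'$ with $c+\bar c=1$. So $\sqrt{c_y}$ is linear on every secant.

It follows that $\sqrt{c_y}=\sqrt{\alpha(a)}+c\sqrt{c_y(y')}$. Every circle in the $a$-plane is the projection of the points of $U$ on a secant. So on each circle, $\sqrt{\alpha}$ agrees with a polynomial in $a$ of degree at most one. Subtract this polynomial for one circle. Every other point lies on a circle meeting that one in two points, so the difference vanishes everywhere.
\end{proof}

\begin{corollary} \label{H6}
For even $q$, the variety $H(6,q^2)$ has no hyperovals.
\end{corollary}
\begin{proof}
Suppose $H$ is one, and let $x \notin H$ lie in a nonempty plane. The residue is $H(4,s)$, of order $(s,q^3)$. Let $f(y)=0$. By Lemma \ref{form}, a line $\langle y,m \rangle$ is null exactly when $c_y(m)=0$. By Lemma \ref{linear}, $j(y) \in \{1,q+1,q^3+1\}$. So null lines exist, and $j(y) \equiv 1 \pmod q$ at every zero of $f$. Lemma \ref{count} gives $i \equiv d \equiv 0 \pmod q$ for a non-null line, and $i \equiv s+1 \equiv 1 \pmod q$ for a null line. This is a contradiction.
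\end{proof}

\subsection{The general case}

\begin{theorem} \label{main}
Let $\cP$ be a finite polar space of rank at least $3$ with $s+1>3$ points on each line. If $\cP$ has a hyperoval, then $s$ is even and $\cP$ is $Q^+(5,s)$ or $H(5,s)$. In particular, a quadric or symplectic space of rank at least $3$ over $\F_s$, $s>2$, has a hyperoval if and only if it is $Q^+(5,s)$ with $s$ even.
\end{theorem}
\begin{proof}
By the classification in \cite{Ti}, $\cP$ is classical. Let $H$ be a hyperoval. Some plane meets $H$ in a hyperoval, so $s$ is even.

If the rank were at least 4, a solid of $\cP$ through a point of $H$ would contain $s^2+s+2$ points of $H$. Counting in the planes of this solid through a line missing $H$, we would find that $s+2$ divides $s^2+s+2$, and hence 4. So the rank is 3.

Corollary \ref{Q6} excludes $Q(6,s)$, and also $W(5,s)$, which is isomorphic to it. It excludes $Q^-(7,s)$ too, because a hyperplane section $Q(6,s)$ through a point of $H$ would meet $H$ in a hyperoval. Corollary \ref{H6} excludes $H(6,s)$. Existence in $Q^+(5,s)$ follows from \cite{DB} or from Section 2.
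\end{proof}

\end{document}
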